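# A Dimension Count for the Tracking Capacity Theorem of the *Consensus+Innovations* Kalman Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the *Consensus+Innovations* Kalman Filter of Das and Moura, with which a sparse network of agents tracks a linear time-invariant random field. Their main theorem states that suitable gains keep the mean-squared error bounded when the norm of the dynamics matrix lies below a threshold, the tracking capacity. We give a short proof that uses only orthogonal projection and a dimension count. The directions in which an agent's error stays bounded form a subspace. This subspace is invariant and contains every measured direction and every stable direction, so by detectability it is the whole space. The proof gives more than the original statement: the threshold is unnecessary, and the gains may be taken to be the filter's own optimized gains. Below the threshold, a separate brief argument gives constant gains for which the error covariance tends to a limit.

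**Index Terms.** Kalman filter, distributed estimation, consensus, tracking capacity, detectability.

## I. Introduction

A centralized Kalman filter has bounded mean-squared error (MSE) whenever the field is detectable from the measurements [2]. In a sensor network, the field evolves in a physical layer, while the measurements are scattered over a cyber layer of agents. If neighbors talk only once per time step, a measurement is already old when it reaches a distant agent. One may therefore expect a limit on the instability that the network can follow.

In [1], Das and Moura introduced the *Consensus+Innovations* Kalman Filter (CIKF), whose agents exchange estimates of a linear image of the field called the pseudo-state. Their main result, [1, Theorem 3], asserts that some choice of gains gives bounded MSE if the dynamics matrix has norm below the tracking capacity. Their argument uses a state-space model for the pseudo-state, four coupled network-wide error recursions, the covariances of the terms driving them, a norm estimate, and a stabilizing gain from centralized filtering theory.

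Our proof needs none of these. An agent that minimizes its MSE does at least as well as if it kept its own prediction, copied a neighbor's, or trusted its own measurement. These three scalar inequalities and a dimension count prove the theorem.

Earlier stability proofs for single time-scale estimators fall into three groups: (a) norm bounds; (b) observer constructions; and (c) covariance comparisons. In group (a), references [3], [4] introduced the network tracking capacity and the norm estimate that [1] adapts. Our Theorem 2 reuses that estimate. In group (b), Park and Martins [5] use state augmentation and decentralized control, and Mitra and Sundaram [6] use a multi-sensor canonical decomposition and spanning trees. For their estimators, detectability and connectivity were thus already known to suffice.

Group (c) is the closest to this paper. Battistelli and Chisci [7] bound the error of a covariance-intersection filter by passing information along network paths; see also [8], [9]. We borrow that idea, together with the classical device of comparing an optimal estimator with a cruder one [2]. The proofs in [7], [8] bound inverse covariances by observability Gramians and need invertibility conditions on the dynamics. Our dimension count replaces that calculation.

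For a related filter that exchanges full state estimates and measurements, Das [10] states a stability result without a threshold, by an argument that treats differences between neighbors' errors as noise. Rego [11] studies another one-step optimal filter and leaves the convergence of its covariance recursion open. For the CIKF itself, we know of no proof other than the one in [1].

Section II fixes the model, and Section III recalls the filter. Section IV gives the three inequalities, and Section V states the theorems. Section VI works out two examples, and Section VII concludes. The main proof consists of Appendices A–C. Appendix D treats constant gains.

## II. Field, Observations, and Network

The model and the assumptions are those of [1].

### A. Physical layer: the field

The field $x_i\in\mathbb R^M$ evolves according to
$$x_{i+1}=Ax_i+v_i,\qquad i\ge 0 .$$

### B. Cyber layer: observations and communication

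Agent $n\in\{1,\dots,N\}$ measures
$$z_i^n=H_nx_i+r_i^n .$$
The matrix $H$ stacks $H_1,\dots,H_N$. The agents are the vertices of an undirected graph, and $\Omega_n$ is the set of neighbors of $n$. All agents know the model.

### C. Modeling assumptions

**Assumption 1 (Noise).** The vectors $x_0\sim\mathcal N(\bar x_0,\Sigma_0)$, $v_i\sim\mathcal N(0,V)$ and $r_i^n\sim\mathcal N(0,R_n)$, over all $i$ and $n$, are mutually uncorrelated, and $R_n>0$.

**Assumption 2 (Global detectability).** The pair $(A,H)$ is detectable.

**Assumption 3 (Connectedness).** The graph is connected.

Detectability means that $\bigcap_{k\geq0}\ker HA^k$ meets the spectral subspace of $A$ for eigenvalues of modulus at least one only at the origin [12]. Taking orthogonal complements, this reads
$$\mathcal X_s+\sum_{k\ge0}(A^T)^k\operatorname{range}H^T=\mathbb R^M, \tag{1}$$
where $\mathcal X_s$ is the stable subspace of $A^T$, that is, the set of $u$ for which $(A^T)^ku$ decays geometrically.

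## III. Distributed Filtering and Prediction

### A. Pseudo-state

Put
$$\overline H_n=H_n^TR_n^{-1}H_n,\qquad G=\sum_{n}\overline H_n,\qquad \widetilde I=I-G^\dagger G,$$
where $\dagger$ denotes the Moore–Penrose inverse. The symmetric matrix $G$ may be singular. Since $R_n>0$ and $0\le\overline H_n\le G$,
$$\operatorname{range}H_n^T=\operatorname{range}\overline H_n\subseteq\operatorname{range}G. \tag{2}$$
The pseudo-state is $y_i=Gx_i$. The pseudo-observation of agent $n$ is
$$\widetilde z_i^n=H_n^TR_n^{-1}z_i^n=\overline H_nx_i+w_i^n,$$
where $w_i^n=H_n^TR_n^{-1}r_i^n$ has covariance $\overline H_n$.

### B. CIKF: Updates

Each agent starts from $\hat x^n_{0|-1}=\bar x_0$ and $\hat y^n_{0|-1}=G\bar x_0$. At time $i$, it stacks its consensus terms and its innovation,
$$\hat y^l_{i|i-1}-\hat y^n_{i|i-1}\quad(l\in\Omega_n),\qquad \widetilde z_i^n-\overline H_n\big(G^\dagger\hat y^n_{i|i-1}+\widetilde I\hat x^n_{i|i-1}\big),$$
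into one vector $\widetilde\nu_i^n$. It then computes
$$\hat y^n_{i|i}=\hat y^n_{i|i-1}+\widehat B_i^n\widetilde\nu_i^n, \tag{3}$$
$$\hat x^n_{i|i}=\hat x^n_{i|i-1}+K_i^n\nu_i^n,\qquad \nu_i^n=\hat y^n_{i|i}-G\hat x^n_{i|i-1}, \tag{4}$$
$$\hat y^n_{i+1|i}=GA\big(G^\dagger\hat y^n_{i|i}+\widetilde I\hat x^n_{i|i}\big),\qquad \hat x^n_{i+1|i}=A\hat x^n_{i|i}. \tag{5}$$
The blocks of $\widehat B_i^n$ are the consensus gains $B_i^{nl}$, $l\in\Omega_n$, and the innovation gain $B_i^{nn}$. These are the updates of [1] with the auxiliary matrices written out. We will use the identity
$$G^\dagger\hat y+\widetilde I\hat x=\hat x\quad\text{whenever }\hat y=G\hat x. \tag{6}$$

For $k\in\{i-1,i\}$, the errors are
$$e^n_{i|k}=y_i-\hat y^n_{i|k},\qquad \epsilon^n_{i|k}=x_i-\hat x^n_{i|k}.$$
For any deterministic gains, taking expectations in (3)–(5) and using (6) shows inductively that the errors, $\widetilde\nu_i^n$ and $\nu_i^n$ all have mean zero.

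### C. CIKF: Optimized gains

The optimized gains are defined recursively by
$$\widehat B_i^n=\mathbb E\big[e^n_{i|i-1}\widetilde\nu_i^{nT}\big]\,\mathbb E\big[\widetilde\nu_i^n\widetilde\nu_i^{nT}\big]^\dagger,\qquad K_i^n=\mathbb E\big[\epsilon^n_{i|i-1}\nu_i^{nT}\big]\,\mathbb E\big[\nu_i^n\nu_i^{nT}\big]^\dagger. \tag{7}$$
Expanded in blocks, these are the formulas of [1, Theorem 4]. We write pseudo-inverses because the covariances can be singular, as they are at $i=0$.

For random vectors $\xi$ and $\eta$, let $\operatorname{Res}(\xi\mid\eta)$ be what remains of $\xi$ after subtracting from each entry its orthogonal projection, in $L^2$, onto the span of the entries of $\eta$. The gains (7) solve the normal equations of least squares, so
$$e^n_{i|i}=\operatorname{Res}\big(e^n_{i|i-1}\mid\widetilde\nu_i^n\big),\qquad \epsilon^n_{i|i}=\operatorname{Res}\big(\epsilon^n_{i|i-1}\mid\nu_i^n\big). \tag{8}$$
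Thus each gain minimizes the MSE of its own update. This is the only optimality we use. We do not need the interpretation of the estimates as conditional means given in [1].

## IV. Error Analysis

Throughout this section the gains are (7), and equalities of random vectors hold almost surely. The first lemma shows that each agent has only one error process to control.

**Lemma 1.** *For all $n$ and $i$, we have $e^n_{i|i-1}=G\epsilon^n_{i|i-1}$ and $e^n_{i|i}=G\epsilon^n_{i|i}$.*

Appendix A gives the proof. We measure the error one direction at a time. For $u\in\mathbb R^M$, let
$$f_i^n(u)=\mathbb E\big[(u^T\epsilon^n_{i|i})^2\big],\qquad p_i^n(u)=\mathbb E\big[(u^T\epsilon^n_{i|i-1})^2\big].$$
Since $\epsilon^n_{i+1|i}=A\epsilon^n_{i|i}+v_i$,
$$p_{i+1}^n(u)=f_i^n(A^Tu)+u^TVu. \tag{9}$$

**Lemma 2.** *For all $n$ and $i$:*

*(a) $f_i^n(u)\le p_i^n(u)$ for every $u\in\mathbb R^M$;*

*(b) $f_i^n(u)\le p_i^l(u)$ for every $l\in\Omega_n$ and $u\in\operatorname{range}G$;*

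*(c) $f_i^n(\overline H_nb)\le b^T\overline H_nb$ for every $b\in\mathbb R^M$.*

Appendix B gives the proof. The right-hand sides are the errors made by keeping one's own prediction, by copying a neighbor's, and by trusting one's own measurement.

## V. Tracking Capacity

For gains $B=(B^{nl})$, let $W_B$ act on $s=(s^1,\dots,s^N)\in\mathbb R^{MN}$ by
$$(W_Bs)^n=s^n+\sum_{l\in\Omega_n}B^{nl}(s^l-s^n)-B^{nn}\overline H_nG^\dagger s^n. \tag{10}$$
This is the matrix $I_{MN}-B^{\mathcal C}-B^{\mathcal I}\widetilde D_H$ of [1]. Let $\lambda_1$ and $\lambda_m$ be the smallest and largest nonzero eigenvalues of $G$. With the convention $1/0=\infty$, the tracking capacity is
$$C=\sup_B\frac{\lambda_1}{\lambda_m\|W_B\|_2}.$$

The tracking capacity theorem [1, Theorem 3] says that, if $\|A\|_2<C$, there are gains for which the CIKF converges with bounded MSE. Convergence there means that the trace of the prediction error covariance stays bounded [1, end of Sec. IV].

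### A. Bounded error with the optimized gains

**Theorem 1.** *Under Assumptions 1–3, the CIKF with the gains (7) satisfies*
$$\sup_i\Big(\mathbb E\|\epsilon^n_{i|i}\|_2^2+\mathbb E\|\epsilon^n_{i|i-1}\|_2^2\Big)<\infty$$
*at every agent $n$, and the same holds for the pseudo-state errors. No bound on $\|A\|_2$ is required. In particular, the tracking capacity theorem holds.*

Appendix C gives the proof. Any of $A$, $G$, $V$ and $\Sigma_0$ may be singular. Since $C$ plays no role, the conclusion also holds if the supremum defining $C$ is taken over all matrices $B^{\mathcal C}$ with the sparsity pattern of the Laplacian.

### B. A steady state with constant gains

The tracking capacity theorem remains true if convergence is taken to mean that a limit exists.

**Theorem 2.** *Under Assumption 1, if $\|A\|_2<C$, there are constant gains for which the filter and prediction error covariances of the state and the pseudo-state converge geometrically to finite limits.*

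The proof, in Appendix D, does not depend on Theorem 1 or on the lemmas. For invertible $G$ it is the norm estimate of [1], [4]. The new observation is that a singular $G$ forces $C\le1$, so in that case the hypothesis admits only stable fields.

## VI. Evaluation on Two Examples

Neither example is used in the proofs.

### A. Tracking above the capacity

Take a scalar field with $A=a$ and two linked agents with $H_1=1$, $H_2=0$ and $R_1=R_2=1$. Then $G=1$. The second row of $W_B$ is $(B^{21},\,1-B^{21})$, so $\|W_B\|_2\ge1/\sqrt2$. Equality holds for $B^{11}=1$, $B^{12}=0$, $B^{21}=1/2$, and hence $C=\sqrt2$.

For every $a$, however, Lemma 2(c) bounds the filter MSE of agent 1 by $1$. Lemma 2(b) and (9) then bound that of agent 2 by $a^2+V$ for $i\ge1$.

### B. Coupling of the two error processes

The argument in [1, Sec. V-A] infers bounded MSE from the separate stability of
$$\widetilde F=(I_N\otimes GAG^\dagger)W_B,\qquad F=\operatorname{blockdiag}\{A(I-K^nG)\}.$$
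When $G$ is singular, each error process drives the other, and this inference can fail. Take two linked agents with $H_n=[\,1\ \ 0\,]$, $R_n=2$, $\Sigma_0=I$, and
$$A=\begin{bmatrix}0&1\\0&2\end{bmatrix},\qquad B=0,\qquad K^n=\begin{bmatrix}1&0\\2&0\end{bmatrix}.$$
The pair $(A,H)$ is observable, $G=\operatorname{diag}(1,0)$, $\widetilde F=0$, and $F^2=0$. Yet no measurement enters the filter, so the MSE is at least $4^i$.

The example concerns that step of the argument, not the statement of the theorem. Our proof avoids the step by means of Lemma 1.

## VII. Conclusions

**Summary:** We proved the tracking capacity theorem by studying the subspace of directions that each agent tracks with bounded error. The proof of Theorem 1 needs no network-wide error matrix, no Riccati or Lyapunov equation, and no stabilizing gain.

**Contributions:** (a) The proof is elementary and self-contained. (b) It removes the threshold and applies to the optimized gains, whereas the original statement asserts only that some gains exist. (c) Below the threshold, constant gains give a steady state. We do not claim that the covariances under the optimized gains have a limit; compare the open question in [11].

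## Appendix

### Proofs of the Lemmas

#### A. Proof of Lemma 1

We drop the index $n$ and use induction on $i$. The initialization gives $\hat y_{0|-1}=G\hat x_{0|-1}$. Suppose that $\hat y_{i|i-1}=G\hat x_{i|i-1}$. By (3) and (4),
$$\nu_i=\widehat B_i\widetilde\nu_i,\qquad G\epsilon_{i|i-1}=\nu_i+e_{i|i}.$$
By (8), $e_{i|i}$ is orthogonal to $\widetilde\nu_i$, and hence to $\nu_i$. Therefore
$$e_{i|i}=\operatorname{Res}(G\epsilon_{i|i-1}\mid\nu_i)=G\operatorname{Res}(\epsilon_{i|i-1}\mid\nu_i)=G\epsilon_{i|i}.$$
Equivalently, $\hat y_{i|i}=G\hat x_{i|i}$. Now (5) and (6) give $\hat y_{i+1|i}=G\hat x_{i+1|i}$. ∎

#### B. Proof of Lemma 2

Part (a) follows from (8), because taking a residual does not increase the $L^2$ norm.

By Lemma 1 and (6), the blocks of $\widetilde\nu_i^n$ are
$$G\big(\epsilon^n_{i|i-1}-\epsilon^l_{i|i-1}\big)\quad(l\in\Omega_n),\qquad \overline H_n\epsilon^n_{i|i-1}+w_i^n .$$
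Let $u=Ga$. Multiplying the first identity in (8) by $a^T$ and using Lemma 1 gives $u^T\epsilon^n_{i|i}=\operatorname{Res}(u^T\epsilon^n_{i|i-1}\mid\widetilde\nu_i^n)$. Hence
$$f_i^n(u)\le\mathbb E\big[(u^T\epsilon^n_{i|i-1}-\eta)^2\big]$$
for every linear combination $\eta$ of the entries of $\widetilde\nu_i^n$.

For (b), let $\eta$ be $a^T$ times the block of neighbor $l$. The difference is then $u^T\epsilon^l_{i|i-1}$.

For (c), the vector $u=\overline H_nb$ lies in $\operatorname{range}G$ by (2). Let $\eta$ be $b^T$ times the last block. The difference is then $-b^Tw_i^n$, whose variance is $b^T\overline H_nb$. ∎

### Proofs of the Theorems

#### C. Proof of Theorem 1

Define
$$S_n=\{u:\sup_i f_i^n(u)<\infty\},\qquad S_n'=\{u:\sup_i p_i^n(u)<\infty\}.$$
Both are subspaces of $\mathbb R^M$, because $\sqrt{f_i^n}$ and $\sqrt{p_i^n}$ are seminorms.

*Step 1: the dimension count.* By (9), $S_n'=\{u:A^Tu\in S_n\}$. This set is cut out by $M-\dim S_n$ linear equations, so $\dim S_n'\ge\dim S_n$. Lemma 2(a) gives $S_n'\subseteq S_n$. Hence
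$$S_n'=S_n\qquad\text{and}\qquad A^TS_n\subseteq S_n.$$

*Step 2: measured directions.* Let $u\in\operatorname{range}H_j^T$. By (2) and Lemma 2(c), $u\in S_j$, and also $u\in\operatorname{range}G$. If $u\in S_l=S_l'$, then Lemma 2(b) gives $u\in S_n$ for every neighbor $n$ of $l$. The graph is connected, so $u$ lies in every $S_n$. As $j$ was arbitrary, $\operatorname{range}H^T\subseteq S_n$.

*Step 3: stable directions.* Let $u\in\mathcal X_s$ and put $u_k=(A^T)^ku$. Applying (9) and Lemma 2(a) alternately gives
$$p_i^n(u)\le u_i^T\Sigma_0u_i+\sum_{k<i}u_k^TVu_k .$$
The right-hand side is bounded because $u_k$ decays geometrically. So $\mathcal X_s\subseteq S_n'=S_n$.

Thus $S_n$ is $A^T$-invariant and contains both $\operatorname{range}H^T$ and $\mathcal X_s$. By (1), $S_n=S_n'=\mathbb R^M$. Summing $f_i^n$ and $p_i^n$ over the coordinate vectors bounds the state MSE. Lemma 1 then bounds the pseudo-state MSE. ∎

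#### D. Proof of Theorem 2

Choose $B$ such that
$$q=\frac{\lambda_m}{\lambda_1}\|A\|_2\|W_B\|_2<1.$$
Vectors without an agent index are stacked over the agents.

Suppose first that $G$ is singular. Take $u\ne0$ with $G^\dagger u=0$. By (10), $W_B$ fixes $(u,\dots,u)$. So $\|W_B\|_2\ge1$, and $\|A\|_2\le q<1$. Run the filter with all gains equal to zero. Then $\epsilon_{i|i}=\epsilon_{i|i-1}$, and (6) gives $\hat y^n=G\hat x^n$ at every step.

Suppose next that $G$ is invertible. Run the filter with $B$ and $K^n=G^{-1}$. By (4)–(6), again $\hat y^n=G\hat x^n$ at every step. With $B^{\mathcal I}=\operatorname{blockdiag}\{B^{nn}\}$, update (3) becomes
$$\epsilon_{i|i}=(I_N\otimes G^{-1})\big[W_B(I_N\otimes G)\epsilon_{i|i-1}-B^{\mathcal I}w_i\big].$$

In both cases the prediction step yields
$$\epsilon_{i+1|i}=\Phi\,\epsilon_{i|i-1}+\xi_i,\qquad\|\Phi\|_2\le q<1,$$
where $\xi_i$ is a fixed linear function of $(v_i,w_i)$. It is uncorrelated with $\epsilon_{i|i-1}$ and has a constant covariance $Q$. The prediction covariance therefore evolves by the contraction $\Sigma\mapsto\Phi\Sigma\Phi^T+Q$, and so converges geometrically. The filter and pseudo-state covariances are fixed affine functions of it, so they converge geometrically too. ∎
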